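\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[pdfpagemode=UseNone,pdfstartview=FitH]{hyperref}
\usepackage{enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\K}{\mathcal K}
\newcommand{\Rz}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\int_{\R^N}}
\DeclareMathOperator{\divg}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Sharp double-critical Coulomb--Sobolev inequalities in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, in every dimension $N\geq3$, when the conformally invariant Coulomb--Sobolev inequality has optimizers. For a Sobolev norm of order $0<s\leq1$ and a Riesz energy of any order $0<\alpha<N$, optimizers exist if and only if $\alpha\geq2s$. In that case they are the Aubin--Talenti functions and the best constant is explicit. For $s=1$ this answers a question of Mercuri, Moroz and Van Schaftingen. The result follows from a sharp comparison between the Hardy--Littlewood--Sobolev functionals of different orders of one and the same density. Its proof uses a Bochner inequality in hyperbolic space, a new upper bound for the total fractional $Q$-curvature, and a two-point inequality that lowers the order by two. As an application, we find the whole spectrum of the conformally invariant eigenvalue problem with a superposition of Hartree terms of orders at least two.
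\end{abstract}

{\small \tableofcontents}

\section{Introduction}

Equations of Schr\"odinger--Poisson--Slater type,
\begin{equation}\label{sps}
-\Delta u+\left(I_\alpha\star|u|^p\right)|u|^{p-2}u=\lambda|u|^{q-2}u\quad\text{in }\R^N,
\end{equation}
describe a balance between a long-range repulsion and a local attraction. Here
\[
I_\alpha(x)=\frac{A_\alpha}{|x|^{N-\alpha}},\qquad A_\alpha=\frac{\Gamma(\frac{N-\alpha}2)}{\Gamma(\frac\alpha2)\pi^{N/2}2^\alpha},\qquad0<\alpha<N,
\]
is the Riesz potential. For $N=3$ and $\alpha=p=2$, equation \eqref{sps} comes from Hartree--Fock theory when the exchange term is replaced by a power of the density. Its variational theory rests on an inequality of Lions \cite{Lions} and was developed by Ruiz \cite{Ruiz} and by Ianni and Ruiz \cite{IR}. Mercuri and Perera \cite{MeP} later built a critical point theory on its scaling properties.

General exponents were studied by Mercuri, Moroz and Van Schaftingen \cite{MMVS}. They proved the Coulomb--Sobolev inequalities, which bound the Riesz energy from {\sl below}, and identified the exponent $q=2\frac{2p+\alpha}{2+\alpha}$ at which \eqref{sps} is a scale invariant eigenvalue problem. Marinho, Mercuri and Perera \cite{MMP} applied the theory of \cite{MeP} to this problem. Marinho and Perera \cite{MaP} then allowed a superposition of Hartree terms,
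\begin{equation}\label{super}
-\Delta u+\int_{(0,N)}\left(I_\beta\star|u|^{q(\beta)}\right)|u|^{q(\beta)-2}u\,d\mu(\beta)=\lambda|u|^{2/\gamma}u\quad\text{in }\R^N,
\end{equation}
where $q(\beta)=1+\frac{\beta+2}{2\gamma}$, so that the equation is invariant under $u\mapsto t^\gamma u(t\,\cdot)$.

The value $\gamma=\frac{N-2}2$ is excluded in both \cite{MMP} and \cite{MaP}. It corresponds to the {\sl double-critical} case $p=\frac{N+\alpha}{N-2}$, $q=2^*=\frac{2N}{N-2}$, in which the problem is conformally invariant and radial symmetry gives no compactness. Whether the Coulomb--Sobolev inequality has optimizers in this case was asked in \cite[Section 1.5.5]{MMVS}. Bellazzini, Frank and Visciglia \cite{BFV} proved a fractional version of the inequality for $p=2$. Bellazzini, Ghimenti, Mercuri, Moroz and Van Schaftingen \cite[Theorems 1.2 and 1.3]{BGMMVS} proved it for general $p$. They found optimizers for its interpolates with the Sobolev inequality and left the inequality itself open.

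Two features make the question hard. Symmetric decreasing rearrangement increases the Riesz energy, so it cannot be used. Moreover, any number of widely separated copies of a function give asymptotically the same quotient as a single copy.

Throughout the paper $N\geq3$. For $0<s\leq1$, $0<\alpha<N$ and $u\in\dot H^s(\R^N)$, let
\[
2^*_s=\frac{2N}{N-2s},\qquad p=\frac{N+\alpha}{N-2s},\qquad D_\alpha(u)=\om\left(I_\alpha\star|u|^p\right)|u|^p\,dx,
\]
and let $\|u\|_s=\|(-\Delta)^{s/2}u\|_{L^2}$. The double-critical inequality states that
\begin{equation}\label{K}
\K(s,\alpha):=\inf_{u\in\dot H^s(\R^N)\setminus\{0\}}\frac{\|u\|_s^{\alpha/s}\,D_\alpha(u)}{\left(\om|u|^{2^*_s}dx\right)^{1+\frac\alpha{2s}}}
\end{equation}
is positive. By a {\sl bubble} we mean an Aubin--Talenti function $c\,(\ell^2+|x-x_0|^2)^{-\frac{N-2s}2}$ with $c\neq0$, $\ell>0$ and $x_0\in\R^N$. We also set
\[
\kappa_\alpha=\Gamma\Big(\frac{N+\alpha}2\Big)\Big/\Gamma\Big(\frac{N-\alpha}2\Big).
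\]

\begin{theorem}\label{th1}
Let $N\geq3$, $0<s\leq1$ and $0<\alpha<N$.
\begin{enumerate}[label=(\roman*)]
\item If $\alpha\geq2s$, then $\K(s,\alpha)=\kappa_{2s}^{\alpha/2s}/\kappa_\alpha$, and the optimizers in \eqref{K} are exactly the bubbles.
\item If $\alpha<2s$, then $\K(s,\alpha)<\kappa_{2s}^{\alpha/2s}/\kappa_\alpha$, and there is no optimizer.
\end{enumerate}
\end{theorem}

In particular, whenever optimizers exist they are radial, unique up to the symmetries and nowhere zero, also when $p<2$.

Part (i) is a consequence of an inequality that contains no derivatives. For a nonnegative $f\in L^1(\R^N)\setminus\{0\}$, let
\[
\Rz_\alpha(f)=\kappa_\alpha\om\Big(I_\alpha\star f^{\frac{N+\alpha}{2N}}\Big)f^{\frac{N+\alpha}{2N}}\,dx\Big/\om f\,dx.
\]
Lieb's sharp Hardy--Littlewood--Sobolev inequality \cite{Lieb} says that $\Rz_\alpha(f)^{1/\alpha}$ is at most $(\|f\|_{L^1}/|S^N|)^{1/N}$. The next theorem compares these quantities with each other, for each individual $f$.

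\begin{theorem}\label{th2}
Let $0<\beta\leq2$ and $\beta\leq\alpha<N$. Then
\[
\Rz_\beta(f)^{1/\beta}\leq\Rz_\alpha(f)^{1/\alpha}
\]
for every nonnegative $f\in L^1(\R^N)\setminus\{0\}$. Equality holds for $f=c\,(\ell^2+|x-x_0|^2)^{-N}$.
\end{theorem}

One step of the proof is a geometric inequality. For a conformal metric $g$ on $S^N$, let $R_g$ be its scalar curvature and $Q_{\alpha,g}$ its fractional $Q$-curvature of order $\alpha$, both normalized to equal $1$ on the unit sphere (see \eqref{curv}).

\begin{theorem}\label{th3}
Let $2<\alpha<\min\{4,N\}$. Every smooth conformal metric $g$ on $S^N$ with $R_g>0$ satisfies
\[
\int_{S^N}Q_{\alpha,g}\,dv_g\leq\int_{S^N}R_g^{\alpha/2}\,dv_g.
\]
\end{theorem}

Theorem \ref{th1} also decides the solvability of \eqref{super} at the excluded scaling. Write $K_\beta=\kappa_2^{\beta/2}/\kappa_\beta$, where $\kappa_2=N(N-2)/4$.

\begin{corollary}\label{cor}
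Let $\gamma=\frac{N-2}2$, let $\mu\neq0$ be a finite positive Borel measure with compact support in $[2,N)$, and let
\[
\lambda_*=\min_{t>0}\Big(t+\int K_\beta\,t^{-\beta/2}\,d\mu(\beta)\Big).
\]
Then \eqref{super} has a nontrivial weak solution in $\dot H^1(\R^N)$ if and only if $\lambda\geq\lambda_*$. For $\lambda=\lambda_*$, every nontrivial solution is a bubble.
\end{corollary}

\begin{example}
For $s=1$ and $N\geq5$, the quadratic case $p=2$ is the energy-critical Hartree term with kernel $|x|^{-4}$, and $\alpha=N-4$. Optimizers exist if and only if $N\geq6$.
\end{example}

\begin{remark}[Earlier work and method]
The case $\alpha=2s$ is a known consequence of the Cauchy--Schwarz inequality. This is the argument of Lions \cite{Lions}, and the completion of the square of Dolbeault and Jankowiak \cite{DJ} and Jankowiak and Nguyen \cite{JN}. The new content of Theorem \ref{th1} (i) is the range $\alpha>2s$.

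For $\alpha<4$ we extend functions to hyperbolic space, as in Graham and Zworski \cite{GZ}. Bochner formulas have been applied to such extensions by Case and Chang \cite{CC}. See also Chang and Wang \cite{CW}, and Zhou \cite{Z1,Z2}, who obtains Heintze--Karcher inequalities for $Q_\alpha$ and comparisons of fractional Yamabe constants. Matching the gradient of an eigenfunction with that of a one-dimensional model goes back to Kr\"oger \cite{Kr}, and our flux inequalities are in the spirit of Colding \cite{Co}. We match the {\sl logarithmic} gradient, which makes the inequalities exact for bubbles of all amplitudes at once. The analogue of Theorem \ref{th3} for $\alpha=4$ is a well-known consequence of the formula for $Q_4$. A sharp bound in the other direction, for the total $Q_4$-curvature from below, is due to Frank, Ge, Wang and Wei \cite{FGWW}.

The hyperbolic argument stops at $\alpha=4$. All higher orders are reached by an induction based on Lemma \ref{ladder}. The reflection used there is the one from two-point maximum principles, as in Andrews and Clutterbuck \cite{AC}. Part (ii) of Theorem \ref{th1} is proved by a connected sum construction of the kind familiar from the Yamabe problem.
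\end{remark}

\begin{remark}[On the assumptions]
We do not treat $s>1$, for which our proof would need Theorem \ref{th2} with $\beta>2$. We do not compute $\K(s,\alpha)$ for $\alpha<2s$. Nothing is claimed about the symmetry of optimizers away from the double-critical exponents.
\end{remark}

\section{Riesz potentials and Poisson transforms}

For $0<\alpha<N$ we write
\[
\delta=\frac{N-\alpha}2,\qquad\Lambda=\delta(N-\delta)=\frac{N^2-\alpha^2}4.
\]
In Sections 2 and 3, integrals without an indicated domain are taken over $S^N$ with respect to the normalized surface measure.

\subsection{Passage to the sphere}

Let $T_\alpha$ be the integral operator on $S^N$ whose kernel is a multiple of $|\xi-\eta|^{\alpha-N}$, normalized by $T_\alpha1=1$. We recall some standard facts \cite{Lieb,Be}. On spherical harmonics of degree $\ell$, the operator $T_\alpha$ has the eigenvalue $\prod_{j<\ell}\frac{j+\delta}{j+N-\delta}>0$. We put $P_\alpha=T_\alpha^{-1}$ and $L=P_2=1-\kappa_2^{-1}\Delta$. If $\Pi$ is a M\"obius map of $S^N$ with linear dilation factor $J$, then
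\begin{equation}\label{cov}
T_\alpha\big(J^{N-\delta}F\circ\Pi\big)=J^\delta\,(T_\alpha F)\circ\Pi.
\end{equation}
The same formula holds for the inverse stereographic projection $\Pi:\R^N\to S^N$, with $J=2/(1+|x|^2)$ and with $\kappa_\alpha I_\alpha\star{}$ in place of $T_\alpha$ on the left. Therefore
\begin{equation}\label{B}
\Rz_\alpha(J^Nf\circ\Pi)=\frac{B_\alpha(f)}{\int f},\qquad\text{where }B_\alpha(f)=\int f^{\frac{N+\alpha}{2N}}\,T_\alpha f^{\frac{N+\alpha}{2N}}.
\end{equation}
By the Hardy--Littlewood--Sobolev inequality, $B_\alpha$ is continuous on the nonnegative cone of $L^1$. So it suffices to prove Theorem \ref{th2} for smooth positive $f$ on $S^N$.

If $g=\phi^{4/(N-2)}g_{S^N}$ and $\psi=\phi^\theta$ with $\theta=\frac{N-\alpha}{N-2}$, then by definition
\begin{equation}\label{curv}
R_g=\phi^{-\frac{N+2}{N-2}}L\phi,\qquad Q_{\alpha,g}=\psi^{-\frac{N+\alpha}{N-\alpha}}P_\alpha\psi.
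\end{equation}
The chain rule gives
\begin{equation}\label{chain}
\frac{N\delta}2\,\frac{L\phi}\phi\,\psi=\frac{N\delta}2\,\psi-\Delta\psi-\frac{\alpha-2}{2\delta}\,\frac{|\nabla\psi|^2}\psi.
\end{equation}

\subsection{The Poisson transform}

In the rest of this section $\alpha<\min\{4,N\}$ and $\alpha\neq2$. On hyperbolic space $\Hy^{N+1}$ we use polar coordinates $(\varrho,\xi)$, in which the metric is $d\varrho^2+\sinh^2\varrho\,g_{S^N}$, and we put $r=2e^{-\varrho}$. The Poisson transform of a smooth function $\psi$ is
\[
U(\varrho,\xi)=c_\alpha\int(\cosh\varrho-\sinh\varrho\;\xi\cdot\eta)^{\delta-N}\psi(\eta)\,d\eta.
\]
It solves $-\Delta U=\Lambda U$. After division by $r^\delta$, the kernel is a multiple of an approximate identity as $r\to0$, and we choose $c_\alpha>0$ so that $r^{-\delta}U\to\psi$. If $\Pi$ is an isometry of $\Hy^{N+1}$, then $U\circ\Pi$ is the Poisson transform of $J^\delta\psi\circ\Pi$.

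\begin{lemma}\label{expansion}
Let $\psi$ be a finite sum of spherical harmonics. Then $U=r^\delta(\mathcal F+r^\alpha\mathcal G)$, where $\mathcal F$ and $\mathcal G$ are smooth functions of $(r^2,\xi,\alpha)$ near $r=0$, and
\[
\mathcal F=\psi+\frac{2\Delta\psi-N\delta\psi}{4(\alpha-2)}\,r^2+O(r^4),\qquad\mathcal G=k\,P_\alpha\psi+O(r^2).
\]
The constant $k=2^{-\alpha}\kappa_\alpha\Gamma(-\frac\alpha2)/\Gamma(\frac\alpha2)$ is negative for $\alpha<2$ and positive for $\alpha>2$.
\end{lemma}

\begin{proof}
Let $\psi$ have degree $\ell$ and let $t=\tanh\varrho$. Separation of variables shows that $U$ is a multiple of
\[
t^\ell(1-t^2)^{\delta/2}\,{}_2F_1\Big(\frac{\ell+\delta}2,\frac{\ell+\delta+1}2;\ell+\frac{N+1}2;t^2\Big)\,\psi(\xi).
\]
We have $1-t^2=r^2(1+r^2/4)^{-2}$, and $\alpha/2$ is not an integer. Hence Gauss's connection formula at $t^2=1$ gives the stated form of $U$. By the duplication formula, the ratio of the two leading coefficients is
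\[
2^{-\alpha}\,\frac{\Gamma(-\frac\alpha2)\,\Gamma(\ell+N-\delta)}{\Gamma(\frac\alpha2)\,\Gamma(\ell+\delta)},
\]
which is $k$ times the eigenvalue of $P_\alpha$. The coefficient of $r^2$ in $\mathcal F$ is found by inserting the expansion into the equation. Indeed, the hyperbolic Laplacian equals $(r\partial_r)^2-N(1+r^2/2)\,r\partial_r+r^2\Delta_{S^N}$ up to terms with coefficients $O(r^4)$.
\end{proof}

For $\psi>0$ we put
\[
h=\log U,\qquad w=|\nabla h|,\qquad\text{so that}\quad\Delta h=-\Lambda-w^2.
\]

\begin{lemma}\label{gradient}
Let $\psi>0$ be smooth. Assume either that $P_\alpha\psi>0$, or that $\alpha>2$ and $L\psi^{1/\theta}>0$. Then $w<\delta$ in $\Hy^{N+1}$.
\end{lemma}

\begin{proof}
Both hypotheses are M\"obius invariant by \eqref{cov}, so it suffices to consider the origin. There $w=(N-\delta)|\int\xi\psi|/\int\psi$. After a rotation, we have to show that $m_1=\int\xi_1\psi$ and $m_0=\int\psi$ satisfy $(N-\delta)m_1<\delta m_0$.

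If $\psi=T_\alpha F$ with $F>0$, then $(N-\delta)m_1=\delta\int\xi_1F<\delta\int F=\delta m_0$.

In the second case we multiply \eqref{chain} by $1-\xi_1$ and integrate. Since $|\nabla\xi_1|^2=1-\xi_1^2$,
\[
(1-\xi_1)\frac{|\nabla\psi|^2}\psi\geq2\delta\,\nabla\xi_1\cdot\nabla\psi-\delta^2(1+\xi_1)\psi.
\]
Using also $-\Delta\xi_1=N\xi_1$, we obtain
\begin{align*}
0&<\frac{N\delta}2(m_0-m_1)-Nm_1-\frac{\alpha-2}2\big(2Nm_1-\delta(m_0+m_1)\big)\\
&=(N-\delta-1)\big(\delta m_0-(N-\delta)m_1\big).\qedhere
\end{align*}
\end{proof}

\subsection{A divergence inequality}

For $\psi\equiv1$ the transform $U$ is radial. Its profile $W(\varrho)=-U'/U$ satisfies
\begin{equation}\label{riccati}
W'=\Lambda+W^2-NcW,\qquad c=\coth\varrho.
\end{equation}
We will use the following functions of $\varrho$:
\begin{equation}\label{aux}
\omega=\frac{W'}W,\qquad b_0=\omega\sinh^2\varrho,\qquad a=\frac{\partial W}{\partial\Lambda},\qquad\chi=\frac{a'}{W'}-\frac aW.
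\end{equation}
By Lemma \ref{profile} in the Appendix, $W'>0$ and $W$ maps $[0,\infty)$ onto $[0,\delta)$.

Now let $U$ be any positive Poisson transform with $w<\delta$, and put $\hat\varrho=W^{-1}\circ w$. When $W$, $c$, the functions \eqref{aux} or their derivatives appear as functions on $\Hy^{N+1}$, they are evaluated at $\hat\varrho$. In particular $W=w$. On the set $\{w>0\}$ let
\[
e=-\frac{\nabla h}w,\qquad Y=\nabla w-W'e,\qquad Y_e=Y\cdot e.
\]

\begin{lemma}\label{div}
Let $b\geq0$ be a function of $\varrho$ such that $b/W$ is even and analytic. Then the vector fields $U^2ae$ and $U^2bY$ extend smoothly to $\Hy^{N+1}$. On the dense set $\{w>0\}$,
\begin{align}
\divg(U^2ae)&=U^2(1+\chi Y_e),\label{diva}\\
\divg(U^2bY)&\geq U^2\Big[\Big(b'-\frac{b_0'}{b_0}\,b\Big)Y_e+\Big(b'+\frac{\omega b}N\Big)\frac{|Y|^2}{W'}\Big].\label{divb}
\end{align}
\end{lemma}

\begin{proof}
The functions $a/W$, $b/W$ and $W'$ are even and analytic in $\varrho$, so they are smooth functions of $w^2$. Smoothness follows, because $ae=-\frac aW\nabla h$ and $bY=\frac bW(\frac12\nabla w^2+W'\nabla h)$. The set $\{w=0\}$ has no interior since $\Delta h<0$.

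We have $e\cdot\nabla w=W'+Y_e$. Hence \eqref{riccati} gives
\[
w\divg e=\Lambda+w^2-e\cdot\nabla w=NcW-Y_e.
\]
Differentiating \eqref{riccati} with respect to $\Lambda$ gives $a'=1+(2W-Nc)a$. Since $\nabla U^2=-2WU^2e$ and $\nabla\hat\varrho=\nabla w/W'$, formula \eqref{diva} follows.

Next, $D^2h(e,\cdot)=-\nabla w$, and the restriction of $D^2h$ to $e^\perp$ has trace $-w\divg e$. Therefore
\[
|D^2h|^2-|\nabla w|^2\geq|Y|^2-Y_e^2+\frac{(NcW-Y_e)^2}N\geq\frac{|Y|^2}N+Nc^2W^2-2cWY_e.
\]
The Ricci curvature is $-N$, so Bochner's formula reads
\[
w\Delta w=|D^2h|^2-|\nabla w|^2+2w^2\,e\cdot\nabla w-Nw^2.
\]
Moreover,
\[
\divg(W'e)=W''+NcW'+\Big(\frac{W''}{W'}-\omega\Big)Y_e,\qquad W''=(2W-Nc)W'+N(c^2-1)W.
\]
In $\divg Y=\Delta w-\divg(W'e)$ the terms without $Y$ cancel. Since $b_0'/b_0=2c+W''/W'-\omega$, we are left with
\[
\divg Y\geq\frac{|Y|^2}{NW}+\Big(2W-\frac{b_0'}{b_0}\Big)Y_e.
\]
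Finally, $\nabla(U^2b)\cdot Y=U^2\big[(b'-2Wb)Y_e+b'|Y|^2/W'\big]$. This proves \eqref{divb}.
\end{proof}

\section{Comparison of Riesz energies}

\subsection{Orders below two}

Let $P_\alpha'=\partial P_\alpha/\partial\alpha$ and $T_\alpha'=\partial T_\alpha/\partial\alpha$.

\begin{lemma}\label{entropy}
Let $0<\alpha<2$, let $F>0$ be smooth and let $\psi=T_\alpha F$. Then
\[
\alpha\int\psi\,P_\alpha'\psi\leq\int F\psi\log\frac F\psi.
\]
\end{lemma}

\begin{proof}
The left-hand side equals $-\alpha\int FT_\alpha'F$, and $T'_\alpha$ is bounded on $L^2$. By uniform approximation we may thus assume that $F$ is a finite sum of spherical harmonics. Lemma \ref{gradient} gives $w<\delta$. Let $b$ be the function from Lemma \ref{weight}. Then Lemma \ref{div} yields
\[
\divg\big(U^2(ae+bY)\big)\geq U^2.
\]
Let a dot denote $\partial/\partial\Lambda=-\frac2\alpha\,\partial/\partial\alpha$, with $\psi$ held fixed. From $-\Delta\dot U=\Lambda\dot U+U$ we get $\divg(U^2\nabla\dot h)=-U^2$. We add the two relations and integrate over a ball centered at the origin. With $w_0=-\partial_\varrho h=r\partial_rh$, this gives
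\begin{equation}\label{flux1}
\sinh^N\varrho\int U^2\Big[a\,\frac{w_0}w-\dot w_0+b\,Y\cdot\partial_\varrho\Big]\,d\xi\geq0\quad\text{for all }\varrho>0.
\end{equation}

We now let $r\to0$. Put $\tau=|k|r^\alpha F/\psi$. By Lemma \ref{expansion}, uniformly in $\xi$,
\begin{gather*}
w_0=\delta-\frac{\alpha\tau}{1-\tau}+O(r^2),\qquad w=w_0+O(r^2),\qquad\partial_\varrho w=\frac{\alpha^2\tau}{(1-\tau)^2}+O(r^2),\\
\dot w_0=\frac1\alpha+\frac{2\tau}{\alpha(1-\tau)}+\frac{2\tau}{(1-\tau)^2}\Big(\frac{\partial_\alpha k}k+\log r+\frac{P_\alpha'\psi}F\Big)+O(r^2|\log r|).
\end{gather*}
Taking $\psi=F=1$, we obtain the same formulas for $W$, $W'$ and $a$ at $\hat\varrho$. In them $r$ is replaced by $\hat r=2e^{-\hat\varrho}$, $\tau$ is replaced by $\hat\tau=|k|\hat r^\alpha$, and $P'_\alpha1=0$.

The relation $W(\hat\varrho)=w$ first shows that $\hat r$ is comparable to $r$, and then that $\hat\tau=\tau+O(r^2)$. In particular $(\hat r/r)^\alpha\to F/\psi$. Consequently
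\[
a\,\frac{w_0}w-\dot w_0=2\tau\Big(\frac1\alpha\log\frac F\psi-\frac{P_\alpha'\psi}F\Big)+o(r^\alpha),\qquad Y\cdot\partial_\varrho=\partial_\varrho w-W'\frac{w_0}w=O(r^2).
\]
Also $b=o(b_0)=o(r^{\alpha-2})$, and $U^2\sinh^N\varrho=r^{-\alpha}(\psi^2+o(1))$. So the left-hand side of \eqref{flux1} tends to
\[
2|k|\int\Big(\frac1\alpha F\psi\log\frac F\psi-\psi P_\alpha'\psi\Big).\qedhere
\]
\end{proof}

\begin{proposition}\label{low}
Let $f>0$ be smooth with $\int f=1$. Then $B_\alpha(f)^{1/\alpha}$ is nondecreasing in $\alpha\in(0,2]$.
\end{proposition}

\begin{proof}
Let $F=f^{\frac{N+\alpha}{2N}}$ and $\psi=T_\alpha F$, so that $B_\alpha=\int F\psi$ and $f^{\alpha/N}=F^2/f$. For $\alpha<2$, Lemma \ref{entropy} and Jensen's inequality give
\[
\alpha\,\partial_\alpha B_\alpha=\frac\alpha N\int F\psi\log f-\alpha\int\psi P_\alpha'\psi\geq\int F\psi\log\frac{F\psi}f\geq B_\alpha\log B_\alpha.
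\]
Hence $\alpha^{-1}\log B_\alpha$ is nondecreasing on $(0,2)$, and by continuity on $(0,2]$.
\end{proof}

\subsection{Orders between two and four: proof of Theorem \ref{th3}}

\begin{proof}[Proof of Theorem \ref{th3}]
Let $V=L\phi/\phi>0$. By \eqref{curv}, the claim is
\begin{equation}\label{Q}
\int\psi P_\alpha\psi\leq\int V^{\alpha/2}\psi^2,\qquad\psi=\phi^\theta.
\end{equation}
By approximation in $C^\infty$ we may assume that $\psi$ is a finite sum of spherical harmonics. Lemma \ref{gradient} gives $w<\delta$. We apply \eqref{divb} with $b=b_0$, which is increasing by Lemma \ref{profile}. Thus $\divg(U^2b_0Y)\geq0$, and
\begin{equation}\label{flux2}
\sinh^N\varrho\int U^2b_0\,Y\cdot\partial_\varrho\,d\xi\geq0\quad\text{for all }\varrho>0.
\end{equation}

We insert Lemma \ref{expansion} into $w^2=(r\partial_rh)^2+r^2(1-r^2/4)^{-2}|\nabla_\xi h|^2$ and use \eqref{chain}. The result is
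\[
\delta-w=k_2Vr^2-\alpha k\,\frac{P_\alpha\psi}\psi\,r^\alpha+O(r^4),\qquad k_2=\frac{N\delta}{2(\alpha-2)}>0.
\]
This expansion may be differentiated with respect to $\varrho$. Since $\partial_\varrho=-r\partial_r$,
\[
\partial_\varrho w=2(\delta-w)-\alpha(\alpha-2)k\,\frac{P_\alpha\psi}\psi\,r^\alpha+O(r^4).
\]
For $\psi\equiv1$ these formulas describe $W$ and $W'$. Hence $W(\hat\varrho)=w$ implies that $\hat r=2e^{-\hat\varrho}$ satisfies $\hat r^2/r^2\to V$, and that
\[
W'=2(\delta-w)-\alpha(\alpha-2)k\,V^{\alpha/2}r^\alpha+o(r^\alpha),\qquad b_0\to\frac{2k_2}\delta.
\]
Moreover $e\cdot\partial_\varrho=1+O(r^2)$ and $W'=O(r^2)$. As $\alpha<4$, we conclude that
\[
Y\cdot\partial_\varrho=\alpha(\alpha-2)k\Big(V^{\alpha/2}-\frac{P_\alpha\psi}\psi\Big)r^\alpha+o(r^\alpha).
\]
Here $k>0$ and $U^2\sinh^N\varrho=r^{-\alpha}(\psi^2+o(1))$. Letting $r\to0$ in \eqref{flux2} gives \eqref{Q}.
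\end{proof}

\begin{proposition}\label{middle}
Let $2\leq\alpha<\min\{4,N\}$ and let $f>0$ be smooth. Then
\begin{equation}\label{star}
B_2(f)^{\alpha/2}\leq B_\alpha(f)\Big(\int f\Big)^{\frac\alpha2-1}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $\alpha>2$ and, by homogeneity, that $\int f=1$. Write $f=u^{2^*}$. The map
\[
\phi\mapsto T_2\big(u^{\theta+\frac4{N-2}}\phi^{1-\theta}\big)
\]
is a contraction, with constant $1-\theta$, of the positive continuous functions with the complete metric $\|\log\phi_1-\log\phi_2\|_\infty$. Its fixed point $\phi$ is smooth and satisfies
\[
V:=\frac{L\phi}\phi=u^{\frac4{N-2}}\Big(\frac u\phi\Big)^\theta>0.
\]
Put $\psi=\phi^\theta$ and $M=\int f\,(\phi/u)^\theta=\int u^{\frac{N+\alpha}{N-2}}\psi$.

The kernel of $T_2$ is positive and symmetric. So Schur's test gives $\int FT_2F\leq\int F^2\,T_2G/G$ for every $G>0$. With $F=u^{2^*-1}$ and $G=L\phi$ we get
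\[
B_2(f)\leq\int\frac{u^{2(2^*-1)}}V=M.
\]
On the other hand, \eqref{Q} and Jensen's inequality give
\[
\int\psi P_\alpha\psi\leq\int V^{\alpha/2}\psi^2=\int f\,\Big(\frac\phi u\Big)^{(2-\frac\alpha2)\theta}\leq M^{2-\frac\alpha2}.
\]
By the Cauchy--Schwarz inequality, $M^2\leq B_\alpha(f)\int\psi P_\alpha\psi$. Hence $M^{\alpha/2}\leq B_\alpha(f)$.
\end{proof}

\subsection{Higher orders}

\begin{lemma}\label{ladder}
Let $2<\alpha<N$ and let $u$ be smooth and positive on $S^N$. Then
\[
\int u^{\frac{\alpha-2}{N-2}}\,Lu\;T_\alpha u^{\frac{N+\alpha}{N-2}}\geq B_{\alpha-2}(u^{2^*}).
\]
\end{lemma}

\begin{proof}
We pass to $\R^N$, write $u$ also for $J^{\frac{N-2}2}u\circ\Pi$, and put $v=u^{1/(N-2)}$. Then $v$ is comparable to $(1+|x|)^{-1}$ and $|\nabla\log v|\leq C(1+|x|)^{-1}$. Let $z=x-y$ and $n=N+\alpha-2$. We have $\kappa_\alpha/\kappa_{\alpha-2}=n(N-\alpha)/4$ and $A_{\alpha-2}=(\alpha-2)(N-\alpha)A_\alpha$. So the claim becomes
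\begin{equation}\label{euclid}
\iint\frac{\big(v^{\alpha-2}(-\Delta u)\big)(x)\,v(y)^{N+\alpha}}{|z|^{N-\alpha}}\,dx\,dy\geq(\alpha-2)(N-2)\,\frac Nn\iint\frac{v(x)^nv(y)^n}{|z|^{N-\alpha+2}}\,dx\,dy.
\end{equation}
Consider the vector field and the reflection
\[
Z(x,y)=|z|^{-\delta}\,v(x)^{\frac{N+\alpha}2-2}\,v(y)^{\frac{N+\alpha}2}\Big(\frac z{|z|^2}+\nabla\log v(x)\Big),\qquad\mathcal M=\mathrm{Id}-2\,\frac{z\otimes z}{|z|^2}.
\]
In the integrations by parts below, which are in $x$ for fixed $y$, the boundary terms vanish at $x=y$ because $\alpha>2$, and at infinity because $N>2$.

First, $\divg_x(z|z|^{\alpha-N-2})=(\alpha-2)|z|^{\alpha-N-2}$. It follows that both
\[
\frac1{(\alpha-2)(N-2)}\om\frac{v^{\alpha-2}(-\Delta u)}{|z|^{N-\alpha}}\,dx\qquad\text{and}\qquad\om\frac{v^{n-2}}{|z|^{N-\alpha}}\Big|\frac z{|z|^2}+\nabla\log v\Big|^2dx
\]
are equal to
\[
\om\frac{v^{n-2}}{|z|^{N-\alpha}}\Big(|\nabla\log v|^2+\frac{N-\alpha}{n-2}\,\frac1{|z|^2}\Big)\,dx.
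\]
Hence the left-hand side of \eqref{euclid} is $(\alpha-2)(N-2)\iint|Z|^2$. In particular $Z\in L^2$.

Second, let $d=|z|\,v(x)v(y)$. Since $\mathcal Mz=-z$,
\[
Z(x,y)\cdot\mathcal MZ(y,x)=\frac1n\,\nabla_xd^n\cdot\Big(\frac z{|z|^{2N}}+\frac{\mathcal M\nabla\log v(y)}{|z|^{2N-2}}\Big).
\]
For $x\neq y$, the first field in the parentheses has $x$-divergence $-N|z|^{-2N}$ and the second is divergence free. Therefore
\[
\iint Z(x,y)\cdot\mathcal MZ(y,x)\,dx\,dy=\frac Nn\iint\frac{d^n}{|z|^{2N}}\,dx\,dy=\frac Nn\iint\frac{v(x)^nv(y)^n}{|z|^{N-\alpha+2}}\,dx\,dy.
\]
As $\mathcal M$ is orthogonal, the left-hand side is at most $\iint|Z|^2$. This is \eqref{euclid}.
\end{proof}

\begin{proposition}\label{high}
Inequality \eqref{star} holds for every $\alpha\in[2,N)$.
\end{proposition}

\begin{proof}
By Proposition \ref{middle} and induction, it suffices to prove \eqref{star} for $\alpha\geq4$, assuming that it holds for $\alpha-2$. Put $m=\alpha/2$, $p_1=\frac{N+\alpha}{N+2}$ and $p_0=\frac{2N}{N+2}$, so that $1<p_1<p_0<2$. For nonnegative $F\in L^2(S^N)$ let
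\[
E_\eps(F)=\int F^{p_1}T_\alpha F^{p_1}+(m-1)\int F^{p_0}+\eps\int F^2-m\int FT_2F.
\]
With $f=F^{p_0}$ and $C=\int f$, this is $B_\alpha+(m-1)C+\eps\int F^2-mB_2$.

Suppose that \eqref{star} fails for some smooth $f>0$. We can multiply $f$ by a constant so that $B_2=C$. Then $B_\alpha<C$, which means $E_0<0$. Fix $\eps>0$ with $\inf E_\eps<0$.

{\it Step 1: there is a smooth positive minimizer.} The eigenvalues of $T_2$ tend to zero, and those of $T_\alpha$ are positive. Hence
\[
m\int FT_2F\leq\frac\eps2\int F^2+C_\eps\Big(\int F\Big)^2,\qquad\int F^{p_1}T_\alpha F^{p_1}\geq\Big(\int F\Big)^{2p_1},
\]
so $E_\eps$ is coercive. Its first three terms are convex and continuous on the nonnegative cone of $L^2$, and its last term is weakly continuous. So there is a minimizer $F\neq0$.

The set $\{F=0\}$ is null. Otherwise, adding $\sigma\mathbf 1_{\{F=0\}}$ with small $\sigma>0$ would lower the last term by at least a fixed multiple of $\sigma$ and change the others by $o(\sigma)$. Variations of the form $F(1+\sigma\zeta)$ with bounded $\zeta$ now give
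\begin{equation}\label{EL}
(N+\alpha)F^{p_1-1}T_\alpha F^{p_1}+(m-1)NF^{p_0-1}+(N+2)\eps F=(N+2)m\,T_2F.
\end{equation}
In particular $\eps F\leq mT_2F$, and iteration shows that $F$ is bounded. Thus $T_\alpha F^{p_1}$ and $T_2F$ are positive $C^1$ functions. By the implicit function theorem, \eqref{EL} expresses $F$ as a smooth positive function of these two. Bootstrapping shows that $F$ is smooth.

{\it Step 2: $t:=B_2/C>1$ at the minimizer.} We multiply \eqref{EL} by $F$, integrate, and use the result to eliminate $B_2$ and $\eps\int F^2$. This gives
\[
0>(N+2)E_\eps(F)=(\alpha-2)(C-B_\alpha).
\]
So $B_\alpha>C$, and $E_\eps(F)<0$ yields $mB_2>B_\alpha+(m-1)C>mC$.

{\it Step 3: conclusion.} Let $u=F^{p_0-1}$, so that $f=u^{2^*}$ and $F=u^{2^*-1}$. We multiply \eqref{EL} by $Lu$ and integrate. Lemma \ref{ladder} and the induction hypothesis give
\[
\int F^{p_1-1}Lu\;T_\alpha F^{p_1}\geq B_{\alpha-2}\geq Ct^{m-1}.
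\]
The Cauchy--Schwarz inequality gives $\int uLu\geq(\int uF)^2/B_2=C/t$. Also $\int FLu\geq0$, because $F$ is a positive increasing function of $u$, and $\int Lu\;T_2F=C$. Hence
\[
(N+\alpha)t^{m-1}+\frac{(m-1)N}t\leq(N+2)m.
\]
The two sides agree at $t=1$, and the left-hand side is strictly increasing for $t\geq1$. This contradicts Step 2.
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}

\begin{proof}[Proof of Theorem \ref{th2}]
We use \eqref{B}, and we may assume that $f$ is smooth and positive on $S^N$ with $\int f=1$. For $\alpha\leq2$ the claim is Proposition \ref{low}. For $\alpha>2$, Propositions \ref{low} and \ref{high} give
\[
B_\beta^{1/\beta}\leq B_2^{1/2}\leq B_\alpha^{1/\alpha}.
\]
After a translation and a dilation, the functions in the last assertion correspond to constants on $S^N$, for which equality is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
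Write $C(u)=\om|u|^{2^*_s}dx$ and $m=\alpha/2s$. A bubble corresponds to a constant on $S^N$. So by \eqref{cov} the quotient in \eqref{K} equals $\kappa_{2s}^m/\kappa_\alpha$ on bubbles, for every $\alpha$.

(i) Let $f=|u|^{2^*_s}$ and $G=|u|^{2^*_s-2}u$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
C(u)^2=\Big(\om uG\,dx\Big)^2\leq\|u\|_s^2\om(I_{2s}\star G)\,G\,dx\leq\|u\|_s^2\,\frac{C(u)\,\Rz_{2s}(f)}{\kappa_{2s}}.
\end{equation}
Theorem \ref{th2} with $\beta=2s$ now gives
\[
\frac{\kappa_\alpha D_\alpha(u)}{C(u)}=\Rz_\alpha(f)\geq\Rz_{2s}(f)^m\geq\Big(\frac{\kappa_{2s}C(u)}{\|u\|_s^2}\Big)^m,
\]
which is the stated bound. For an optimizer, both inequalities in \eqref{CS} are equalities. So $u$ has constant sign, and $|u|$ is a multiple of $I_{2s}\star|u|^{2^*_s-1}$. The positive solutions in $L^{2^*_s}(\R^N)$ of this integral equation are bubbles, by Chen, Li and Ou \cite{CLO} and Li \cite{Li}.

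(ii) It suffices to show that there is no optimizer, since then the bubbles are not optimal. Suppose that $u$ is an optimizer. Since $s\leq1$, we may assume that $u\geq0$. Put $t=\|u\|_s^2/D_\alpha(u)$ and
\[
E(v)=m\|v\|_s^2+tD_\alpha(v)-(1+m)\big(t\K(s,\alpha)\big)^{\frac1{1+m}}C(v).
\]
By the weighted arithmetic-geometric mean inequality, $E\geq0$ on $\dot H^s(\R^N)$ and $E(u)=0$.

{\it Step 1: regularity.} On $S^N$ the Euler--Lagrange equation reads
\[
P_{2s}u=c_1u^{2^*_s-1}-c_2u^{p-1}T_\alpha u^p,\qquad c_1,c_2>0.
\]
Hence $u\leq T_{2s}(Vu)$ with $V=c_1u^{2^*_s-2}\in L^{N/2s}$. We argue as Brezis and Kato \cite{BK} and split $V=V_1+V_2$, with $V_1\geq0$ small in $L^{N/2s}$ and $V_2$ bounded. By the Hardy--Littlewood--Sobolev inequality, $T_{2s}V_1$ is a positivity preserving contraction on $L^{2^*_s}$ and on any given $L^\nu$ with $2^*_s<\nu<\infty$. The Neumann series then shows that $u\in L^\nu$ whenever $T_{2s}u\in L^\nu$. By iteration, $u\in L^\nu$ for all $\nu<\infty$. So $u$ is bounded, and by the equation it is continuous on $S^N$.

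Back in $\R^N$, the function $u$ is continuous, $u\leq C_0(1+|x|)^{2s-N}$, and $I_\alpha\star u^p$ is bounded. After a translation, $u(0)>0$.

{\it Step 2: gluing.} The Kelvin transform
\[
v_\eps(x)=\Big(\frac\eps{|x|}\Big)^{N-2s}u\Big(\frac{\eps^2x}{|x|^2}\Big)
\]
satisfies $E(v_\eps)=0$ and $v_\eps\leq C_0\,\eps^{N-2s}(\eps^2+|x|)^{2s-N}$. In particular $\om v_\eps^p\,dx=O(\eps^{N-\alpha})$. Let $u^+=\max\{u,v_\eps\}$ and $u^-=\min\{u,v_\eps\}$. Since $s\leq1$,
\[
\|u^+\|_s^2+\|u^-\|_s^2\leq\|u\|_s^2+\|v_\eps\|_s^2,\qquad C(u^+)+C(u^-)=C(u)+C(v_\eps).
\]
Since $(u^+)^p\leq u^p+v_\eps^p$, we also have $D_\alpha(u^+)\leq D_\alpha(u)+D_\alpha(v_\eps)+O(\eps^{N-\alpha})$. With the Sobolev inequality it follows that
\[
0\leq E(u^+)\leq-c_3\,C(u^-)^{\frac{N-2s}N}+c_4\,C(u^-)+O(\eps^{N-\alpha}),\qquad c_3,c_4>0.
\]
As $\eps\to0$, we have $C(u^-)\to0$ by dominated convergence. On the other hand, $u^-$ is bounded below by a positive constant on $\{\eps<|x|<2\eps\}$, so $C(u^-)\geq c_5\eps^N$. Therefore $\eps^{N-2s}=O(\eps^{N-\alpha})$, which is false for $\alpha<2s$.
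\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $s=1$, $q(\beta)=\frac{N+\beta}{N-2}$ and $2/\gamma=2^*-2$. Let $\Theta(t)=t+\int K_\beta t^{-\beta/2}d\mu$. If $u\neq0$ is a solution and $t=\|u\|_1^2/C(u)$, then testing the equation with $u$ and using Theorem \ref{th1} (i) gives
\[
\lambda=t+\int\frac{D_\beta(u)}{C(u)}\,d\mu(\beta)\geq\Theta(t)\geq\lambda_*.
\]
If $\lambda=\lambda_*$, then $u$ is an optimizer for $\mu$-almost every $\beta$, hence a bubble.

Conversely, for each $t>0$ there is a positive bubble with $-\Delta u=tu^{2^*-1}$. By \eqref{cov}, it satisfies
\[
\big(I_\beta\star u^{q(\beta)}\big)u^{q(\beta)-1}=K_\beta\,t^{-\beta/2}u^{2^*-1}.
\]
So it solves \eqref{super} with $\lambda=\Theta(t)$, and the range of $\Theta$ is $[\lambda_*,\infty)$.
\end{proof}

\section{Appendix: the radial profile}

We keep the notation of \eqref{riccati} and \eqref{aux}.

\begin{lemma}\label{profile}
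We have $W'>0$ and $b_0'>0$, and $W$ maps $[0,\infty)$ onto $[0,\delta)$.
\end{lemma}

\begin{proof}
The function $W$ is odd and analytic in $t=\tanh\varrho\in(-1,1)$, and \eqref{riccati} reads $(1-t^2)W_t=\Lambda+W^2-NW/t$. So the coefficients in $W=\sum_{j\geq0}w_jt^{2j+1}$ satisfy
\begin{equation}\label{rec}
w_0=\frac\Lambda{N+1},\qquad(2j+1+N)w_j=(2j-1)w_{j-1}+\sum_{i+l=j-1}w_iw_l\quad(j\geq1).
\end{equation}
They are all positive, and by Pringsheim's theorem the series converges for $|t|<1$. Thus $W'>0$, and $W\to\delta$ by Lemma \ref{expansion}. For a power series with positive coefficients, $tW_t/W$ is nondecreasing. Hence $b_0=t\cdot tW_t/W$ has a positive derivative.
\end{proof}

\begin{lemma}\label{weight}
Let $0<\alpha<2$. There is a function $b\geq0$ such that $b/W$ is even and analytic, $b=o(b_0)$ as $\varrho\to\infty$, and
\[
b'-\frac{b_0'}{b_0}\,b=-\chi,\qquad b'+\frac{\omega b}N\geq0.
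\]
\end{lemma}

\begin{proof}
{\it Step 1: $W''<0$ on $(0,\infty)$.} This holds near $0$ by \eqref{rec}, because $w_0<N/4$. Since $\Lambda<N^2/4$, we have $W^2-NcW+N^2/4>W'>0$. Together with $W<N/2$, this gives
\[
W<\frac N2\Big(c-\frac1{\sinh\varrho}\Big).
\]
At a zero of $W''$ we have $(Nc-2W)W'=NW/\sinh^2\varrho$, and therefore $W'<W/\sinh\varrho$. Differentiating \eqref{riccati} twice, we find at such a point
\[
\frac{W'''}{2W'}=W'+2cW-N<\frac N2\,\frac{2\cosh\varrho+1}{\cosh\varrho+1}-N<0.
\]
So $W''$ has no first positive zero.

{\it Step 2: two linear equations.} Put
\[
S_\pm=W\pm\frac\Lambda W,\qquad n=\frac aW,\qquad H=\frac{b_0'}{b_0}+\frac\omega N>0.
\]
Then $\omega=S_+-Nc$, $S_\pm'=\omega S_\mp$ and $c'=-\omega/b_0$. Consequently
\[
\frac{\omega'}\omega=S_-+\frac N{b_0},\qquad H=2c+S_-+\frac N{b_0}+\frac\omega N,\qquad\omega\chi=n'=\frac1W+S_-n.
\]
Differentiating once more gives
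\begin{align}
\chi'+\frac N{b_0}\,\chi&=S_+\sigma_1,&\sigma_1&=n-\frac1{W^2+\Lambda},\label{ode1}\\
H'+\frac N{b_0}\,H&=S_+\sigma_2,&\sigma_2&=\omega\Big(1+\frac{S_-}{NS_+}\Big).\label{ode2}
\end{align}

{\it Step 3: $\chi/H$ is positive and nondecreasing.} By \eqref{rec},
\[
n=\frac1\Lambda+\frac{\varrho^2}{(N+1)(N+3)}+O(\varrho^4).
\]
So $\chi$ and $\sigma_1$ vanish at $0$ and are positive for small $\varrho>0$. As long as $\sigma_1>0$, equation \eqref{ode1} keeps $\chi>0$, and then $\sigma_1'\geq n'>0$. Hence $\chi>0$ and $\sigma_1$ is positive and increasing on $(0,\infty)$.

Next, $\zeta=S_-/S_+$ lies in $(-1,1)$ and satisfies $\zeta'=\omega(1-\zeta^2)$. So $\sigma_2>0$, and Step 1 gives
\[
\frac{\sigma_2'}{\sigma_2}=\frac{W''}{W'}-\omega+\omega\,\frac{1-\zeta^2}{N+\zeta}<0.
\]
Thus $\sigma_1/\sigma_2$ is increasing.

Let $M>0$ solve $M'=NM/b_0$. Then $M$ is comparable to $\varrho^N$ near $0$, where $H=O(1/\varrho)$. By \eqref{ode1} and \eqref{ode2},
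\[
\frac\chi H=\int_0^\varrho MS_+\sigma_1\Big/\int_0^\varrho MS_+\sigma_2.
\]
This is a weighted average of $\sigma_1/\sigma_2$ over $(0,\varrho)$, so it is nondecreasing.

{\it Step 4: definition of $b$.} Since $a'=1-(Nc-2W)a$ and $Nc-2W\geq\alpha$, the function $a$ is bounded. So \eqref{ode1} gives $\chi=O(\varrho)$ at infinity. By Lemma \ref{expansion}, $b_0$ is comparable to $e^{(2-\alpha)\varrho}$ there. We may therefore define
\[
b(\varrho)=b_0(\varrho)\int_\varrho^\infty\frac\chi{b_0}.
\]
This function solves the required equation and is $o(b_0)$. The quotient $b/W$ is even and analytic, because $\chi/b_0$ is odd and analytic.

Finally, let $b_1=b_0W^{1/N}$, so that $H=b_1'/b_1$ and $b_1\to\infty$. The functions $\chi/H$ and $W$ are nondecreasing, so
\[
b=b_0\int_\varrho^\infty\frac\chi H\,W^{1/N}\,\frac{b_1'}{b_1^2}\geq\frac\chi H\,\frac{b_0W^{1/N}}{b_1}=\frac\chi H.
\]
Hence $b'+\omega b/N=Hb-\chi\geq0$.
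\end{proof}

\end{document}
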